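\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem{prob}{Problem}[section]

\begin{document}

\title[Asymptotically sharp volume pinching]
{Asymptotically sharp volume pinching for CAT(1) homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the constant in Nagano's volume pinching problem up to a logarithmic
additive error. The least volume of a compact connected $\CAT(1)$ homology
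$n$-manifold that is not a topological sphere is $\sqrt{3\pi n/2}+O(\log n)$
times the volume of the unit sphere. In high dimensions, the non-spherical
spaces near this threshold have the homotopy type of a sphere bundle over the
circle. For simply connected spaces the threshold is $n^{1+o(1)}$. More
generally, homology in the degrees from $k$ to $n-k$ first appears at the
volume ratio $n^{k/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Put $\omega_n:=\Haus^n(\Sph^n)$, where $\Haus^n$ is the Hausdorff measure and
$\Sph^n$ is the unit sphere. By a theorem of Lytchak and Nagano
\cite[Theorem 8.3]{LN2}, volume less than $(3/2)\omega_n$ forces a compact,
geodesically complete $\CAT(1)$ space of pure dimension $n$ to be a
topological sphere. The constant $3/2$ is optimal in this class. For homology
manifolds, Nagano \cite[Theorem 1.2]{N1} raised it by a small amount
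depending on $n$, obtained from a compactness argument. These theorems have
applications to the local topology of spaces with an upper curvature bound
\cite{N1} and to the global topology of $\CAT(0)$ spaces \cite{N2}. Related
Riemannian results are due to Coghlan and Itokawa \cite{CI}, to Wen
\cite{Wen}, and, with no curvature assumption, to Croke \cite{Cr}.

Let $R_n$ be the infimum of $\Haus^n(X)/\omega_n$ over all compact connected
$\CAT(1)$ homology $n$-manifolds $X$ not homeomorphic to $\Sph^n$. Nagano
\cite[Problem 1.1]{N1} asked for the value of $R_n$ and for a description of
the spaces of critical volume. The upper bounds given there come from the
projective spaces and grow exponentially in $n$. Connectedness is needed to
exclude a union of two spheres, and \emph{all $\CAT(1)$ spaces below are
assumed to be connected}.

\subsection{Main results}

The model for the problem turns out to be a twisted cylinder.

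\begin{exmp}\label{ex}
Let $L^n$ be the quotient of $\Sph^{n-1}\times\R$ by the group generated by
$(x,t)\mapsto(-x,t+\sqrt3\,\pi)$. Every non-trivial element of this group
moves every point by at least $2\pi$. Hence $L^n$ is a $\CAT(1)$ Riemannian
manifold. Its volume is $\sqrt3\,\pi\,\omega_{n-1}$. The surface $L^2$ is the
hexagonal torus, which is extremal in Loewner's inequality.
\end{exmp}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$
\[
\Bigl(\sqrt3\,\pi-C\,\frac{\log n}{\sqrt n}\Bigr)\frac{\omega_{n-1}}{\omega_n}
\le R_n\le\sqrt3\,\pi\,\frac{\omega_{n-1}}{\omega_n}.
\]
In particular, $R_n=\sqrt{3\pi n/2}+O(\log n)$.
\end{thm}

The next theorem describes the topology of the critical spaces.

\begin{thm}\label{thm:critical}
Let $n$ be sufficiently large, and let $X$ be a compact $\CAT(1)$ homology
$n$-manifold with
\[
\Haus^n(X)\le(\sqrt3\,\pi+10^{-3})\,\omega_{n-1}.
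\]
Then $X$ is a topological manifold. It is homeomorphic to $\Sph^n$ or
homotopy equivalent to an $\Sph^{n-1}$-bundle over $\Sph^1$.
\end{thm}

The number $R_n$ is the first in a sequence of thresholds, and we determine
the exponents of all of them. Note that $\omega_{n-k}/\omega_n$ is asymptotic
to $(n/2\pi)^{k/2}$ for fixed $k$.

\begin{thm}\label{thm:homology}
Let $k\ge1$, and let $n$ be sufficiently large depending on $k$. If a compact
$\CAT(1)$ homology $n$-manifold $X$ satisfies
\[
\Haus^n(X)\le(\log n)^{-3k-6}\,\omega_{n-k},
\]
then $H_j(X;\mathcal A)=H^j(X;\mathcal A)=0$ for $k\le j\le n-k$ and for
every local coefficient system $\mathcal A$.
\end{thm}

This is optimal up to the logarithmic factor, because
$\Sph^k\times\Sph^{n-k}$ is $\CAT(1)$ and has volume $\omega_k\omega_{n-k}$.
The case $k=2$ yields the following. Its first part improves the manifold
recognition theorem \cite[Theorem 1.3]{N1}. Here $\omega^n_\kappa(r)$ is the
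volume of an $r$-ball in the $n$-dimensional model space of curvature
$\kappa$, and $D_\kappa$ is the diameter of that space.

\begin{thm}\label{thm:free}
Let $n$ be sufficiently large, and put $a_n:=n(\log n)^{-13}$.
\begin{enumerate}
\item An open subset $W$ of a $\CAT(\kappa)$ homology $n$-manifold is a
topological manifold, provided that each $x\in W$ satisfies
$\Haus^n(B_r(x))\le a_n\,\omega_\kappa^n(r)$ for some $r\in(0,D_\kappa)$.
\item Let $X$ be a compact $\CAT(1)$ homology $n$-manifold with
$\Haus^n(X)<a_n\omega_n$. Then $X$ is a topological manifold, $\pi_1(X)$ is
free, and $\pi_j(X)=0$ for $2\le j\le n-2$. If $X$ is simply connected, then
it is homeomorphic to $\Sph^n$.
\end{enumerate}
\end{thm}

To our knowledge, the global statements are new also for closed Riemannian
manifolds with $\sec\le1$ and injectivity radius at least $\pi$.

\subsection{Outline}

The main external input is the sharp filling inequality in $\CAT(0)$ spaces,
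proved in recent preprints of OpenAI \cite{OAI} and Lytchak \cite{Ly}. In
Section 2 we apply it to Euclidean cones.

In Section 3 we cut a cycle of small mass into pieces on which Lipschitz
functions are almost constant, in the sense of the concentration of measure
\cite{GM}. The pieces are arranged over a complex of dimension less than $k$.
Two random maps of this complex then play the role of the two balls in the
Lusternik--Schnirelmann argument of \cite{LN2,N1}. The construction borrows
ideas from the minimal separating sets of Papasoglu \cite{Pa} and Nabutovsky
\cite{Nab}, and from expander decompositions of graphs \cite{KVV}.

In Section 4 we show that some ball centered on a least-area hypersurface is
almost as large as a ball in $\Sph^{n-1}\times\R$. This produces the constant
$\sqrt3\,\pi$. We use the potentials of entropic optimal transport
\cite{Leo}, and differentiate them in the temperature as in Herbst's argument
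(see \cite{BGL,CT}).

In Section 5 we deduce the four theorems.

\subsection{Problem}

We do not determine $R_n$ exactly, and our arguments give no information in
low dimensions.

\begin{prob}
Is $R_n=\sqrt3\,\pi\,\omega_{n-1}/\omega_n$ for large $n$? Is $L^n$ the only
critical space that is not a sphere?
\end{prob}

\section{Preliminaries}

From Section 3 on, $n$ is sufficiently large. The letter $C$ denotes positive
constants that may change from line to line. These constants and the terms
$o(1)$, which refer to $n\to\infty$, may depend on $k$ in Section 3 and are
absolute in Section 4. We often use
$\omega_{n-1}/\omega_n=\sqrt{n/2\pi}+O(n^{-1/2})$.

\subsection{CAT(1) spaces}

We equip a $\CAT(1)$ space with its length metric. This affects neither
distances below $\pi$ nor Hausdorff measures. We write $d_x=d(x,\cdot)$, and
$U_r(x)$ and $B_r(x)$ for open and closed balls. The ball $U_\pi(x)$ and the
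closed balls of smaller radius are contractible. Hence loops shorter than
$2\pi$ are null-homotopic.

Products of $\CAT(1)$ spaces are $\CAT(1)$. A proper, cocompact, locally
$\CAT(1)$ geodesic space is $\CAT(1)$ exactly when it has no closed geodesic
shorter than $2\pi$ \cite[II.4.16]{BH}. So a regular covering of a compact
$\CAT(1)$ space is $\CAT(1)$, and distinct points of a fiber are at least
$2\pi$ apart. For $r\le\pi$, an open $r$-ball in the covering projects
bijectively onto an open $r$-ball of the same volume.

\subsection{Integral currents}

Currents and cycles are integral currents in the sense of Ambrosio and
Kirchheim \cite{AK}. We write $\M(T)$ for the mass and $\|T\|$ for the mass
measure. For a Lipschitz function $f$, the slice is
\[
\langle T,f,t\rangle=\partial(T\res\{f\le t\})-(\partial T)\res\{f\le t\}.
\]
We use the following facts in spaces with an upper curvature bound.

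\begin{enumerate}
\item[(C1)] Approximate tangent spaces of currents are Euclidean. The mass is
the Hausdorff measure counted with multiplicity, the density is at least $1$
almost everywhere, and the area and coarea formulas hold
(\cite{AK}, \cite[Section 2]{Ly}). If $f$ is $1$-Lipschitz, then
$\M\langle T,f,t\rangle\le\frac{d}{dt}\|T\|\{f\le t\}$ for almost all $t$.
\item[(C2)] The homology of compactly supported currents is naturally
isomorphic to singular homology. This holds in every locally Lipschitz
contractible space \cite[Theorem 1.3]{Mi}.
\item[(C3)] In a compact space, a sequence with bounded masses and boundary
masses has a weakly convergent subsequence, and mass is lower semicontinuous
\cite{AK}. The members of a weakly convergent sequence of cycles of bounded
mass are eventually homologous to the limit \cite{We}.
\end{enumerate}

\subsection{Homology manifolds}\label{sub:hm}

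Let $X$ be a $\CAT(1)$ homology $n$-manifold. It is a geodesically complete
ANR \cite{LN2}. It has an orientation double cover and satisfies Poincar\'e
duality with local coefficients \cite[Chapter V]{Br}.

A tangent cone of $X$ that splits off $\R^{n-1}$ is $\R^n$, since it is a
homology manifold \cite[Corollary 3.4]{LN2}. By
\cite[Theorems 1.2, 1.3, 1.6]{LN1}, there is therefore an open Lipschitz
manifold $X^*\subset X$ whose complement has Hausdorff dimension at most
$n-2$. The metric on $X^*$ is given by a Riemannian tensor, so Lipschitz
functions have gradients almost everywhere. By duality, $X-X^*$ separates no
connected open set.

Let $X$ be compact and oriented, and let the cycle $[X]$ represent the
fundamental class. Its multiplicity on $X^*$ is constant by the constancy
theorem. It equals $1$, by (C2) applied to a collapse of a chart onto a
sphere. Thus $\|[X]\|=\Haus^n$, and every $n$-current is $\theta[X]$ for an
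integer-valued function $\theta$. Writing $[\Omega]=[X]\res\Omega$, we have
\begin{equation}\label{eq:bv}
\|\partial(\theta[X])\|=\sum_{i\in\Z}\|\partial[\{\theta>i\}]\|.
\end{equation}
On $X^*$ this is the coarea formula for BV functions. The closed set $X-X^*$
contributes no boundary, because it is $\Haus^{n-1}$-null and $r$-balls have
volume $O(r^n)$. The same facts hold locally on coverings of $X$. Integrals
without a specified measure are taken against $\Haus^n$.

\subsection{Filling inequalities}

We quote the following theorem.

\begin{thm}[\cite{OAI}, {\cite[Theorem 1.1]{Ly}}]\label{thm:fill}
For $j\ge1$, every $j$-cycle $Z$ in a complete $\CAT(0)$ space bounds a
current $S$ with
\[
\M(S)\le\frac{1}{j+1}\Bigl(\frac{\M(Z)}{\omega_j}\Bigr)^{1/j}\M(Z).
\]
\end{thm}

\begin{lem}\label{lem:fill}
Let $Z$ be a $j$-cycle in a compact $\CAT(1)$ space $X$, where $j\ge1$, and
let $0<\rho<\pi/2$. If $\M(Z)<\omega_j\sin^j\rho$, then $Z$ has a filling of
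mass at most $\frac{\tan\rho}{j+1}\M(Z)$. In particular:
\begin{enumerate}
\item if $\M(Z)<\omega_j$, then $Z$ bounds;
\item if $\M(Z)<\omega_j/2$, then $Z$ has a filling of mass at most
$\M(Z)/\sqrt j$.
\end{enumerate}
\end{lem}

\begin{proof}
Place $Z$ in the unit sphere of the Euclidean cone over $X$, which is
$\CAT(0)$. Take a filling $S$ from Theorem \ref{thm:fill}. After a retraction
we may assume that $S$ lies in the unit ball. Let $r$ be the radial function
and $P$ the radial projection to $X$. Let $\cos\alpha$ be the norm of the
gradient of $r$ along $S$, where $0\le\alpha\le\pi/2$. A tangent vector $w$
of $S$ satisfies $|w|^2=dr(w)^2+r^2|dP(w)|^2$. So the Jacobian of $P$ on $S$
is $r^{-j-1}\sin\alpha$.

For almost every $t\in(0,1)$ put $S_t=P_\#(S\res\{r>t\})$ and
$Z_t=Z-\partial S_t$. Then $\M(Z_t)\le t^{-j}\M\langle S,r,t\rangle$. With
$\Lambda=(j+1)\cot\rho$, the area and coarea formulas give
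\begin{align*}
\int_0^1\bigl(\M(Z_t)+\Lambda\M(S_t)\bigr)(j+1)t^j\,dt
&\le\int\bigl((j+1)\cos\alpha+\Lambda\sin\alpha\bigr)\,d\|S\|\\
&\le\frac{j+1}{\sin\rho}\,\M(S)\le q\,\M(Z),
\end{align*}
where $q=(\M(Z)/\omega_j)^{1/j}/\sin\rho<1$. Hence $Z=Z'+\partial S'$ with
$\M(Z')+\Lambda\M(S')\le q\M(Z)$. Repeat this with $Z'$, and so on. The sum
of the currents $S'$ fills $Z$ and has mass at most $\M(Z)/\Lambda$. For (2),
note that $\sin^j\rho=1/2$ implies $\tan^2\rho\le j$.
\end{proof}

For a probability density $f$ put $I(f)=4\int|\nabla\sqrt f|^2$.

\begin{lem}\label{lem:lsi}
Let $X$ be a compact oriented $\CAT(1)$ homology $n$-manifold, $n\ge2$. If
$f$ is a probability density on $X$ and $\sqrt f$ is Lipschitz, then
\[
\int f\log(\omega_nf)\le\frac{n+1}{2}\log\Bigl(1+\frac{I(f)}{n^2-1}\Bigr).
\]
\end{lem}

\begin{proof}
An $(n+1)$-cycle of finite mass in the cone over $X$ vanishes, since it has
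constant multiplicity on $(0,\infty)\times X^*$. So fillings of $n$-cycles
are unique. By Theorem \ref{thm:fill}, almost all superlevel sets of a
non-negative, compactly supported Lipschitz function on the cone satisfy the
isoperimetric inequality of $\R^{n+1}$. Symmetric rearrangement therefore
transfers the Euclidean logarithmic Sobolev inequality
\cite[Section 6.2]{BGL} to the cone: probability densities $G$ satisfy
\[
\int G\log G\,d\Haus^{n+1}\le\frac{n+1}{2}\log\frac{I(G)}{2\pi e(n+1)}.
\]
Using cutoffs at the vertex and at infinity, apply this to
$G(r,x)=\omega_nf(x)(2\pi)^{-(n+1)/2}e^{-r^2/2}$. The left side equals
$\int f\log(\omega_nf)-\frac{n+1}{2}\log(2\pi e)$, and
$I(G)=n+1+I(f)/(n-1)$.
\end{proof}

\section{Decompositions of cycles of small mass}

In this section we fix $k\ge1$ and prove the following.

\begin{thm}\label{thm:cycle}
Let $T$ be an $n$-cycle in a compact $\CAT(1)$ space $X$ with
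$\M(T)\le(\log n)^{-3k-2}\omega_{n-k}$. Then there are a finite simplicial
complex $N$ of dimension less than $k$ and open sets $O,O'\subset N\times X$
such that the projection $N\times X\to X$ has the following properties.
\begin{enumerate}
\item On each of $O$ and $O'$ it is homotopic to a map factoring through $N$.
\item It maps some class in $H_n(O\cup O')$ to the class of $T$.
\end{enumerate}
\end{thm}

\subsection{Minimal decompositions}

Let $\Delta$ be a simplex with an arbitrary finite vertex set $V$ and with
oriented faces. A \emph{decomposition} of $T$ is a cycle in $\Delta\times X$
of the form
\[
\chi=\sum_{\dim\sigma<k}[\sigma]\times\chi_\sigma
\]
such that $\sum_{v\in V}\chi_v$ is homologous to $T$. Here $\sigma$ runs over
faces of $\Delta$, and $\chi_\sigma$ is an $(n-\dim\sigma)$-current in $X$.
The condition $\partial\chi=0$ says that $\partial\chi_\sigma$ is the signed
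sum of the $\chi_\tau$ over the faces $\tau$ having $\sigma$ as a facet.

Put $\ell=\log n$ and $\lambda=\ell^{-3}$. For a face $\tau$ and a vertex $v$
define
\[
\mu_\tau=\sum_{\sigma\supset\tau}\|\chi_\sigma\|,\qquad
\tilde\mu_v=\frac{n^4}{\omega_n}\sum_{\sigma\ni v}
\lambda^{\dim\sigma}\|\chi_\sigma\|,\qquad s_v=\tilde\mu_v(X).
\]
The \emph{energy} of $\chi$ is $\sum_v\Psi(s_v)$, where
$\Psi(s)=(s+e)\log(s+e)$. The decomposition with one vertex and coefficient
$T$ has energy
\begin{equation}\label{eq:energy}
E_0\le C\ell^{-3k-1}n^4\omega_{n-k}/\omega_n\le n^{k+4}.
\end{equation}
If the energy is at most $E_0$, then $|V|\le E_0$ and $s_v\le E_0$ for all
$v$. By (C3) there is a decomposition of least energy. We fix one and call it
$\chi$.

Adding $\pm\partial([\sigma]\times Q)$ to $\chi$ replaces $\chi_\sigma$ by
$\chi_\sigma+\partial Q$ and changes the coefficients of the facets of
$\sigma$ by $\pm Q$. We call this an \emph{exchange}. It affects $s_v$ only
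for $v\in\sigma$, and such a $v$ lies in $\dim\sigma$ facets. Thus minimality
implies
\begin{equation}\label{eq:almostmin}
\M(\chi_\sigma)\le\M(\chi_\sigma+\partial Q)+k\ell^3\M(Q).
\end{equation}

\begin{lem}\label{lem:conc}
For every vertex $v$ and every $1$-Lipschitz function $f$ on $X$ there is a
number $t_v(f)$ with
\[
\mu_v\{|f-t_v(f)|\ge C/\ell\}\le n^{-3}\omega_n.
\]
\end{lem}

\begin{proof}
Put $a(t)=\tilde\mu_v\{f\le t\}$ and $b(t)=s_v-a(t)$. We claim that
\begin{equation}\label{eq:cheeger}
a'\ge C^{-1}\ell^2\min(a,b)
\end{equation}
for almost every $t$ with $\min(a,b)\ge100$. We may assume
$\lambda a'\le\min(a,b)$.

Add a new vertex $v'$, and form the cycle
\[
\chi'=\chi-\partial\sum_{\sigma\ni v}[v',\sigma]\times
\bigl(\chi_\sigma\res\{f>t\}\bigr).
\]
For $\sigma\ni v$, let $\sigma'$ be obtained from $\sigma$ by replacing $v$
with $v'$. Expanding the boundary and using $\partial\chi=0$, we find that
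the coefficients of $\chi'$ at $\sigma$, $\sigma'$ and $[v',\sigma]$ are, up
to sign,
\[
\chi_\sigma\res\{f\le t\},\qquad\chi_\sigma\res\{f>t\},\qquad
\langle\chi_\sigma,f,t\rangle.
\]
The other coefficients are unchanged. Hence $\chi'$ has
$s_v\le a+\lambda a'$ and $s_{v'}\le b+\lambda a'$, and the remaining $s_w$
increase by at most $k\lambda a'$ in total.

The cycle $\chi'$ may involve $k$-dimensional faces. Their coefficients are
$(n-k)$-cycles. Since $\lambda a'\le E_0$, each has mass at most
$\ell^{3k}n^{-4}\omega_nE_0<\omega_{n-k}/2$ by \eqref{eq:energy}. We fill
them by Lemma \ref{lem:fill}(2) and remove them by exchanges. This increases
no $s_w$, because $k/\sqrt{n-k}\le\lambda$. The result is a decomposition of
$T$. As $\Psi'\le C\ell$ in the relevant range, minimality gives
\[
\Psi(a+b)-\Psi(a)-\Psi(b)\le C\ell\lambda a'.
\]
If, say, $100\le a\le b$, then the left side equals
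\[
\int_0^a\log\frac{b+u+e}{u+e}\,du-e\ge a\log\frac{2a+e}{a+e}-e\ge\frac a2.
\]
This proves \eqref{eq:cheeger}.

Let $t_v(f)$ be a median of $f$ for $\tilde\mu_v$. Since $s_v\le n^{k+4}$,
\eqref{eq:cheeger} yields $\tilde\mu_v\{|f-t_v(f)|\ge C/\ell\}\le200$.
Finally, $\mu_v\le\ell^{3k}n^{-4}\omega_n\tilde\mu_v$.
\end{proof}

\subsection{Mass estimates}

The measures $\mu_\tau$ behave almost like the volume of the round sphere.

\begin{lem}\label{lem:mass}
There is $\eta=o(1)$, not smaller than $1/\ell$ or the number $C/\ell$ in
Lemma \ref{lem:conc}, with the following properties.
\begin{enumerate}
\item If $x\in\spt\mu_\tau$, then
$\mu_\tau(B_{\pi/2+\eta}(x))>n^{-2}\omega_n$, and
\[
\mu_\tau(B_r(x))\ge n^{-1}\omega_n\sin^{n+1}(r-\eta)
\qquad(\eta\le r\le\pi/2).
\]
\item If $f$ is $1$-Lipschitz, then
\[
\mu_v\{f\ge t_v(f)+\eta+u\}\le n^{-1}\omega_n\cos^{n+1}u
\qquad(0\le u\le\pi/2).
\]
\end{enumerate}
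\end{lem}

\begin{proof}
Let $f$ be $1$-Lipschitz and put $m(t)=\mu_\tau\{f\le t\}$. Where
$0<m\le n^{-2}\omega_n$, define $\rho(t)\in(0,\pi/2)$ by
$m=n^{-1}\omega_n\sin^{n+1}\rho$. Then $\sin^{n+1}\rho\le1/n$, so
$\tan\rho\le\sqrt n$. We show that, almost everywhere in this range,
\begin{equation}\label{eq:ode}
\rho'\ge1-o(1).
\end{equation}

For $\sigma\supset\tau$ put $T_\sigma=\chi_\sigma\res\{f\le t\}$, and let
$z=\sum_{\sigma\supset\tau}\M(\partial T_\sigma)$. Each face has at most $k$
facets, so $z\le m'+km$. If $z\ge\omega_n\sin^n\rho$, then
$z\ge nm\cot\rho$. Otherwise Lemma \ref{lem:fill} applies to each
$\partial T_\sigma$, since $\omega_j\ge\omega_n$ for $n-k\le j\le n$. It
gives $S_\sigma$ with $\partial S_\sigma=\partial T_\sigma$ and
\[
\M(S_\sigma)\le\frac{\tan\rho}{n-k+1}\M(\partial T_\sigma)
\le\frac{2\omega_n}{\sqrt n}.
\]
Fill the cycle $S_\sigma-T_\sigma$ by Lemma \ref{lem:fill}(2), and insert the
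filling in \eqref{eq:almostmin}. We obtain
\[
\M(T_\sigma)\le\M(S_\sigma)
+C\ell^3n^{-1/2}\bigl(\M(S_\sigma)+\M(T_\sigma)\bigr).
\]
Summing over $\sigma$ shows that $z\ge(1-o(1))\,nm\cot\rho$ in this case as
well. Since $m'/m=(n+1)\rho'\cot\rho$ and $n\cot\rho\ge\sqrt n$, we get
\eqref{eq:ode}.

The function $\rho$ is monotone, so \eqref{eq:ode} can be integrated. For
(1), take $f=d_x$ and start at $t=0$. Once $m$ exceeds $n^{-2}\omega_n$, the
asserted bound holds because $\cos^{n+1}\eta\le1/n$. For (2), apply
\eqref{eq:ode} to $-f$ on the range where $f\ge t_v(f)+C/\ell$. Lemma
\ref{lem:conc} ensures that $m\le n^{-2}\omega_n$ there.
\end{proof}

\subsection{Geodesic simplices}

We will extend maps from vertices by the following lemma.

\begin{lem}\label{lem:simplex}
Let $\varepsilon>0$ be sufficiently small depending on $k$. Let $N$ be a
finite simplicial complex of dimension less than $k$. Suppose that points
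$p_v\in X$ satisfy $d(p_v,p_w)\le\pi/2+\varepsilon$ for all edges $vw$ of
$N$. Then there is a map $P\colon N\to X$, which is $C$-Lipschitz on each
simplex $\sigma$, with the following property: if
$d(y,p_v)\le\pi/2+\varepsilon$ for all $v\in\sigma$, then
$P(\sigma)\subset B_{\pi/2+C\varepsilon}(y)$.
\end{lem}

\begin{proof}
Let $d(p,q)\le2\pi/3$ and $p,q\in B_{\pi/2+u}(y)$, with $u>0$ small. By
comparison, every point $z$ of the geodesic $pq$ satisfies
$\cos d(y,z)\ge-2\sin u$. Hence $pq\subset B_{\pi/2+3u}(y)$.

Order the vertices, put $P(v)=p_v$, and proceed by induction on the
dimension. Let $v$ be the last vertex of $\sigma$ and $\tau$ the opposite
face. The inductive hypothesis with $y=p_v$ gives
$P(\tau)\subset B_{2\pi/3}(p_v)$. Extend $P$ over $\sigma$ along the
geodesics from $p_v$. The Lipschitz bound follows from comparison, and the
remaining property from the first paragraph.
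\end{proof}

\subsection{Proof of Theorem \ref{thm:cycle}}

We may assume that $T$ does not bound. Let $N\subset\Delta$ be the complex of
all faces $\tau$ with $\mu_\tau\ne0$. It has at most $n^C$ simplices.

By Lemmas \ref{lem:conc} and \ref{lem:mass}(1), we have
$t_w(d_x)\le\pi/2+2\eta$ for $x\in\spt\mu_w$. If $vw$ is an edge of $N$, then
$\mu_{vw}$ has total mass greater than $n^{-2}\omega_n$ and is dominated by
both $\mu_v$ and $\mu_w$. Hence $|t_v(f)-t_w(f)|\le2\eta$ for all
$1$-Lipschitz $f$. So, whenever $w$ is equal or adjacent to $v$,
\begin{equation}\label{eq:median}
t_v(d_x)\le\pi/2+4\eta\qquad(x\in\spt\mu_w).
\end{equation}

Choose independent random points $p_v$ with laws $\mu_v/\mu_v(X)$. For $x$ as
in \eqref{eq:median} and $0\le u\le\pi/2$, Lemma \ref{lem:mass} gives
\begin{equation}\label{eq:prob}
\mathbb P\bigl(d(x,p_v)\ge\pi/2+5\eta+u\bigr)\le ne^{-nu^2/2}.
\end{equation}
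By a union bound, we can choose $p_v\in\spt\mu_v$ with
$d(p_v,p_w)\le\pi/2+6\eta$ for all edges. Let $P\colon N\to X$ be the map
from Lemma \ref{lem:simplex}. Let $A_v$ be the set of all $x\in\spt\mu_v$
such that $d(x,P(s))\ge\pi$ for some $s$ in the closed star of $v$. We show
that $A_v$ has a small net.

Let $v\in\sigma\subset N$ and $q\in P(\sigma)$. By Lemma \ref{lem:conc},
there is a point $y$ at which each of the functions $f=d_q$ and $f=d_{p_w}$,
$w\in\sigma$, is within $\eta$ of $t_v(f)$. By \eqref{eq:median} and Lemma
\ref{lem:simplex}, $d(y,q)\le\pi/2+C\eta$. Hence
\[
t_v(d_q)+\eta+1/n\le\pi/2+r^2
\]
for a number $r=C\sqrt\eta$ with $r^2\ge\eta$. Consider disjoint balls
$B_r(x)$ with $x\in\spt\mu_v$ and $d(x,q)\ge\pi-1/n$. On these balls
\[
d_q\ge t_v(d_q)+\eta+(\pi/2-r-r^2).
\]
Comparing the two parts of Lemma \ref{lem:mass}, we see that their number is
at most
\[
\Bigl(\frac{\sin(r+r^2)}{\sin(r-r^2)}\Bigr)^{n+1}
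\le\Bigl(\frac{1+r}{1-r}\Bigr)^{n+1}\le e^{3rn}.
\]
The image of the star of $v$ has a $(1/n)$-net of at most $n^C$ points $q$.
Therefore $A_v$ is covered by at most $e^{4rn}$ balls of radius $2r$ centered
in $\spt\mu_v$.

Now choose a second random family $p'_v$. Apply \eqref{eq:prob} with
$u=4\sqrt r$ to these centers and to the edges of $N$. The total probability
of failure is at most $n^Ce^{-4rn}<1$. Thus we may assume that $p'_v$ is
within $\pi/2+o(1)$ of every point of $A_v$ and of every adjacent $p'_w$. Let
$P'\colon N\to X$ be the corresponding map from Lemma \ref{lem:simplex}, and
put
\[
O=\{(s,x):d(x,P(s))<\pi\},\qquad O'=\{(s,x):d(x,P'(s))<\pi\}.
\]
The geodesic homotopies prove (1).

Let $s\in\sigma$ and $x\in\spt\chi_\sigma$, and suppose $(s,x)\notin O$. Then
$x\in A_v$ for all $v\in\sigma$. So $d(x,P'(s))\le\pi/2+o(1)$, and
$(s,x)\in O'$. Hence the cycle $\chi$ is supported in $O\cup O'$. It projects
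to $\sum_v\chi_v$, and (2) follows from (C2). \qed

\section{Volume growth around minimal hypersurfaces}

In this section, $X$ is a compact oriented $\CAT(1)$ homology $n$-manifold
with $\Haus^n(X)\le12\,\omega_{n-1}$. We put $\delta=(\log n)/\sqrt n$. For a
measure $\nu$ we write $\nu(f)=\int f\,d\nu$. Let $v(r)$ be the volume of an
$r$-ball in $\Sph^{n-1}$ divided by $\omega_{n-1}$.

\subsection{Least-area hypersurfaces}

We first collect the properties of a cycle of least mass.

\begin{lem}\label{lem:sigma}
Let $G$ be a proper subgroup of $H_{n-1}(X)$. There are an infinite cyclic
covering $\Pi\colon Y\to X$ and an $(n-1)$-cycle $\Sigma$ in $Y$ such that
the class of $\Pi_\#\Sigma$ is not in $G$, and such that the following hold
for $\nu_0=\|\Sigma\|/\M(\Sigma)$.
\begin{enumerate}
\item If $\Phi\ge0$ is Lipschitz on $Y$ and tends to $0$ at infinity, then
$\int|\nabla\Phi|\ge2\omega_{n-1}\nu_0(\Phi)$.
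\item $C^{-1}v(r)\le\nu_0(B_r(x))\le Cv(r)$ for $x\in\spt\Sigma$ and
$r\le\pi/2$.
\item $\int e^{c\sqrt n|f-\nu_0(f)|}d\nu_0\le C$ for every $1$-Lipschitz $f$,
where $c\in(0,1)$ is an absolute constant.
\item $\spt\Sigma$ has diameter at most $13/4$, and every $r$-ball in $Y$ has
volume at most $C(1+r)\omega_{n-1}$.
\item There is a $1$-Lipschitz map $X\to\R/\Z$ almost all of whose level
cycles are homologous to $\pm\Pi_\#\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C3), there is a cycle $\Sigma_*$ of least mass $A$ among the
$(n-1)$-cycles in $X$ with class outside $G$. By Lemma \ref{lem:fill}(1),
$A\ge\omega_{n-1}$.

For a small closed ball $B$, duality gives $H_{n-1}(X,X-B)=0$. Hence
$\Sigma_*$ is locally of the form $\partial(\theta[X])$, where $\theta$ is
unique up to adding an integer. The monodromy $\pi_1(X)\to\Z$ of $\theta$ is
non-zero, since $\Sigma_*$ does not bound. Let $Y$ be the covering given by
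its kernel. On $Y$ the function $\theta$ is single-valued, and
$\theta\circ g=\theta+j$ for a generator $g$ of the deck group and some
$j\ge1$.

The cycles $\Sigma_i=\partial[\{\theta>i\}]$ are non-zero, by the constancy
theorem. The projections of $\Sigma_0,\dots,\Sigma_{j-1}$ add up to
$\Sigma_*$, and their masses in $Y$ add up to $A$ by \eqref{eq:bv}. One of
the projections has class outside $G$, so minimality forces $j=1$. Put
$\Omega=\{\theta>0\}$ and $\Sigma=\partial[\Omega]$. Then
$\Pi_\#\Sigma=\Sigma_*$ and $\M(\Sigma)=A$. In particular, $\Sigma$ minimizes
mass in its homology class.

(1) For $t>0$, compare $\Sigma$ with
$\Sigma-\partial[\Omega\cap\{\Phi>t\}]$. This gives
$\|\Sigma\|\{\Phi>t\}\le\M\langle[\Omega],\Phi,t\rangle$. Integrating in $t$,
we get $A\,\nu_0(\Phi)\le\int_\Omega|\nabla\Phi|$. Add the same inequality
for $Y-\Omega$.

(2) Put $m(r)=\|\Sigma\|(B_r(x))$. Replace $\Sigma\res B_r(x)$ by the
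geodesic cone from $x$ over its boundary. Comparison and the area formula
give $m\le(v/v')m'$ almost everywhere on $(0,\pi/2)$. Thus $m/v$ is
non-decreasing, and
\begin{equation}\label{eq:mono}
\omega_{n-1}v(r)\le\|\Sigma\|(B_r(x))\le2A\,v(r)\qquad(r\le\pi/2).
\end{equation}
Here the lower bound holds at points of density at least $1$, and by
approximation on all of $\spt\Sigma$. It remains to bound $A$.

Let $f$ be $1$-Lipschitz, and now put $m(t)=\|\Sigma\|\{f\le t\}$. If $S$
fills $\Pi_\#\langle\Sigma,f,t\rangle$, then one of the cycles
\[
\Pi_\#(\Sigma\res\{f\le t\})-S,\qquad\Pi_\#(\Sigma\res\{f>t\})+S
\]
has class outside $G$. Hence $\M(S)\ge\min(m,A-m)$. By Lemma
\ref{lem:fill}(2),
\begin{equation}\label{eq:sigmaiso}
m'\ge\min\bigl\{\omega_{n-2}/2,\ \sqrt{n-2}\,\min(m,A-m)\bigr\}
\end{equation}
almost everywhere.

Take $f=d_x$ with $x\in\spt\Sigma$. The proof of (1), applied to
$\Phi=\min(1,(3-d_x)_+)$, gives
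$2m(2)\le\Haus^n(B_3(x))\le12\omega_{n-1}$. So $m'(t)\le C\omega_{n-1}$ for a
set of $t\in(\pi/2,2)$ of positive measure. For these $t$ we have
$m(t)\ge\omega_{n-1}/2$ by \eqref{eq:mono}. Thus \eqref{eq:sigmaiso} forces
$A-m(t)\le C\omega_{n-1}/\sqrt n$. Hence $A\le7\omega_{n-1}$, and (2)
follows.

(3) By the bound on $A$, inequality \eqref{eq:sigmaiso} becomes
$m'\ge C^{-1}\sqrt n\min(m,A-m)$. So $f$ deviates from its median by more
than $t$ with $\nu_0$-probability at most $e^{-t\sqrt n/C}$. This implies
(3).

(4) By (2) and (3), any two balls of radius $\pi/2$ centered in $\spt\Sigma$
are at distance at most $C/\sqrt n$. This gives the diameter bound. It
follows that the sets $\spt\Sigma_i=g^i\spt\Sigma$ have mutual distances at
least $2\pi-13/4>3$. So $\theta$ has essential oscillation at most $1$ on
each unit ball, and at most $C(1+r)$ on each $r$-ball. Every set
$\{\theta=i\}$ has volume $\Haus^n(X)$, and (4) follows.

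(5) Up to a null set, $\Omega$ is a union of components of $Y-\spt\Sigma$.
Let $\psi=\min(1,d(\cdot,\spt\Sigma))$ on these components and $\psi=0$
elsewhere. Modulo $\Z$, the translates of $\psi$ have disjoint supports.
Their sum descends to the required map.
\end{proof}

\subsection{A volume comparison with the cylinder}

Most pairs of points in $\Sph^{n-1}$ are at distance close to $\pi/2$. So for
$r>\pi/2$, an $r$-ball in $\Sph^{n-1}\times\R$ has volume close to
$\sqrt{4r^2-\pi^2}\,\omega_{n-1}$.

\begin{prop}\label{prop:ball}
Assume $H_{n-1}(X)\ne0$. Then for every $r\in[3,\pi]$ there is $p\in X$ with
\[
\Haus^n(U_r(p))\ge\bigl(\sqrt{4r^2-\pi^2}-C\delta\bigr)\omega_{n-1}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sigma} with $G=0$. It suffices to find such a ball in
$Y$. Push $\nu_0$ forward to a finite subset of $\spt\Sigma$ by a map that
moves points by at most $n^{-3}$. The resulting measure $\nu$ satisfies (3)
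of the lemma, and (2) for radii in $[1/n,\pi/2]$, with a larger $C$. Fix
$x_0\in\spt\nu$.

\smallskip
\emph{Step 1: A variational problem.}
Let $s\in[3/2,2]$; all constants will be independent of $s$. Put
$\tau_0=1/n$ and $\tau_1=(n-1)/(c\sqrt n)$. For $\tau\in[\tau_0,\tau_1]$
define
\begin{gather*}
\beta=\frac{n-1}{\tau},\qquad\rho=\arctan(s\tau),\\
b=s\rho-\tau\log\sin\rho+B\Bigl(\delta+\tau\frac{\log n}{n}\Bigr).
\end{gather*}
Here $B$ is a large absolute constant, determined in Steps 2 and 4. Note that
$\beta\ge c\sqrt n$ and $\rho\ge1/n$. Differentiating in $\tau$, we have
\begin{equation}\label{eq:bprime}
b'=-\log\sin\rho+(s-s^{-1})\rho'+B\frac{\log n}{n}.
\end{equation}
The function $s\rho-\tau\log\sin\rho$ increases to $s\pi/2$ as
$\tau\to\infty$. Hence $b\le s\pi/2+B(1+1/c)\delta\le4$.

For a function $a$ on $\spt\nu$ with $\nu(a)=0$, define a $1$-Lipschitz
function on $Y$ by
\[
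F(y)=-\frac1\beta\log\int e^{-\beta(d(x,y)-a(x))}\,d\nu(x).
\]
Let $\Theta(t)=(1+e^{-\sqrt n\,t})^{-1}$, and put
\[
J(a,\tau)=\int_Y\Theta(b-F),\qquad V(\tau)=\inf_aJ(a,\tau).
\]
Since $Y$ has linear volume growth, $J$ is finite and continuously
differentiable. If $|a|\to\infty$, then $\max a\to\infty$. So $F\to-\infty$
locally uniformly, and $J\to\infty$ uniformly in $\tau$. Therefore the
infimum is attained and $V$ is continuous.

Fix $\tau$ and a minimizer $a$. Put
\[
W=\int\Theta'(b-F),\qquad m=\frac{\Theta'(b-F)}{W},\qquad
K(x,y)=e^{-\beta(d(x,y)-a(x)-F(y))}.
\]
Then
\begin{equation}\label{eq:marginal}
\int K(x,y)\,d\nu(x)=1,\qquad\int_YK(x,\cdot)\,m=1
\end{equation}
for $y\in Y$ and $x\in\spt\nu$. The first identity is the definition of $F$.
The second integral is independent of $x$ by the Lagrange multiplier rule,
and it equals $1$ by the first identity. It can be rewritten as
\[
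a(x)=-\frac1\beta\log\int_Ye^{-\beta(d_x-F)}m.
\]
Thus $a$ is $1$-Lipschitz. In particular, $|a|\le4$ and $F\ge d_{x_0}-8$.

\smallskip
\emph{Step 2: A lower bound for the gradient.}
For $y\in\spt\nu$ put $w(y)=\nu(B_\rho(y))$. Then
$w\ge C^{-1}v(\rho)\ge n^{-1}\sin^{n-1}\rho$. Restrict the integral defining
$F(y)$ to $B_\rho(y)$ and use Jensen's inequality. This gives
\[
F(y)\le\rho-\tau\log\sin\rho+\frac\delta c
-\frac1{w(y)}\int_{B_\rho(y)}a\,d\nu.
\]
Integrate against $\nu'=w\nu/\nu(w)$. By symmetry, the last term becomes
$-\nu'(a)$. We have $\nu'\le C\nu$ by (2), so
$|\nu'(f)-\nu(f)|\le C/\sqrt n$ for $1$-Lipschitz $f$ by (3). Applying this
to $a$ and $F$, we get
\[
\nu_0(F)\le\rho-\tau\log\sin\rho+C\delta\le b-(B-C)\delta.
\]
For $B$ large, (3) now shows that $F\le b-\delta$ outside a set of
$\nu_0$-measure at most $1/n$. As $\Theta(\delta)\ge1-1/n$, Lemma
\ref{lem:sigma}(1) for $\Phi=\Theta(b-F)$ gives
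\begin{equation}\label{eq:grad}
W\gamma\ge2(1-2/n)\,\omega_{n-1},\qquad
\text{where }\gamma:=\int|\nabla F|\,m\le1.
\end{equation}

\smallskip
\emph{Step 3: An upper bound for the entropy.}
By \eqref{eq:marginal}, $f_x=K(x,\cdot)m$ is a probability density on $Y$ for
each $x\in\spt\nu$. Almost everywhere,
\[
\nabla\log f_x=\beta(\nabla F-\nabla d_x)+\nabla\log m,\qquad
\nabla F=\int K(x,\cdot)\nabla d_x\,d\nu(x).
\]
By the second identity, the mixed term in $|\nabla\log f_x|^2$ has mean zero
for the probability measure $K(x,y)\,d\nu(x)$. Also
$|\nabla\log m|\le\sqrt n$. Hence
\begin{equation}\label{eq:pyth}
\int I(f_x)\,d\nu(x)\le\beta^2\int(1-|\nabla F|^2)\,m+n
\le\beta^2(1-\gamma^2)+n.
\end{equation}
This estimate replaces the Pythagorean theorem in the cylinder.

Lemma \ref{lem:lsi} holds for compactly supported densities on $Y$, as one
sees in the finite coverings $Y/\langle g^i\rangle$ of $X$. It extends to
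$f_x$ by cutoffs, because $f_x$ decays exponentially and $\log f_x$ is
Lipschitz. Put
\[
H=\int\!\!\int_YK\log K\cdot m\,d\Haus^n\,d\nu.
\]
Average Lemma \ref{lem:lsi} over $x$, and use concavity and \eqref{eq:pyth}.
We obtain
\[
H+\int m\log(\omega_nm)
\le\frac{n+1}{2}\log\Bigl(1+\frac{1-\gamma^2}{\tau^2}+\frac2n\Bigr).
\]

By \eqref{eq:grad}, $W\ge\omega_{n-1}$. Thus
$m\le\sqrt n\,e^{-\sqrt n(d_{x_0}-12)}/\omega_{n-1}$, and Lemma
\ref{lem:sigma}(4) gives $\int d_{x_0}m\le C$ and
$\int e^{-d_{x_0}}\le C\omega_{n-1}$. By Jensen's inequality,
\[
\int m\log(\omega_nm)\ge\log\omega_n-\int d_{x_0}m-\log\int e^{-d_{x_0}}
\ge-\log n.
\]
Let $\phi(t)=\frac12\log(1+(1-t^2)/\tau^2)$ for $t\in[0,1]$. Since
$\phi\le\log(2n)$, we conclude that
\begin{equation}\label{eq:entropy}
\frac{H}{n-1}\le\phi(\gamma)+C\,\frac{\log n}{n},
\end{equation}
with $C$ independent of $B$.

\smallskip
\emph{Step 4: The differential inequality.}
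The function $\phi$ is concave. Its tangent at $\sqrt{1-s^{-2}}$ gives
\begin{equation}\label{eq:tangent}
\phi(\gamma)\le-\log\sin\rho+(s-s^{-1})\rho'-\gamma\sqrt{s^2-1}\,\rho'.
\end{equation}
For fixed $a$, direct differentiation yields
$\partial_\tau F=(n-1)^{-1}\int K\log K\,d\nu$. Take $B$ larger than the
constant in \eqref{eq:entropy}. Then \eqref{eq:bprime}, \eqref{eq:entropy},
\eqref{eq:tangent} and \eqref{eq:grad} imply
\begin{align*}
\partial_\tau J(a,\tau)=W\Bigl(b'-\frac{H}{n-1}\Bigr)
&\ge W\gamma\sqrt{s^2-1}\,\rho'\\
&\ge2(1-2/n)\,\omega_{n-1}\sqrt{s^2-1}\,\rho'.
\end{align*}
Since $V\le J(a,\cdot)$ with equality at $\tau$, the lower left Dini
derivative of $V$ has the same lower bound. Now $V(\tau_0)\ge0$ and
$\rho(\tau_1)-\rho(\tau_0)\ge\pi/2-C/\sqrt n$. Hence
\begin{equation}\label{eq:final}
J(0,\tau_1)\ge V(\tau_1)\ge\bigl(\pi\sqrt{s^2-1}-C\delta\bigr)\omega_{n-1}.
\end{equation}

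\smallskip
\emph{Step 5: Conclusion.}
Now let $a=0$ and $\tau=\tau_1$, so that $\beta=c\sqrt n$. Put
$E=\{F\le b+\delta\}$. Outside $E$,
\[
\Theta(b-F)\le n^{-1}e^{-(F-b-\delta)}\le Cn^{-1}e^{-d_{x_0}}.
\]
Thus $J(0,\tau_1)\le\Haus^n(E)+C\omega_{n-1}/n$.

By (3), $F(y)\ge\nu(d_y)-C/\sqrt n$. So $\nu(d_y)\le s\pi/2+C\delta$ for
$y\in E$. Using (3) again, we find an absolute constant $C_1$ with
$\nu(U_{s\pi/2+C_1\delta}(y))\ge1-1/n$ for all $y\in E$. Choose $s$ so that
$s\pi/2+C_1\delta=r$. By Fubini's theorem,
\[
\int\Haus^n(U_r(x))\,d\nu(x)\ge(1-1/n)\Haus^n(E).
\]
Together with \eqref{eq:final}, this proves the proposition.
\end{proof}

\section{Sphere theorems for CAT(1) homology manifolds}

\subsection{Proof of Theorem \ref{thm:homology}}

Let $\bar X$ be the orientation double cover of $X$, which may be
disconnected. Put $X'=(\bar X\times\Sph^1)/\Z_2$, where $\Z_2$ acts on
$\Sph^1$ by a reflection. Then $X'$ is a compact oriented homology
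$(n+1)$-manifold of volume $2\pi\Haus^n(X)$. It is $\CAT(1)$, because a
closed geodesic shorter than $2\pi$ would lift to one in
$\bar X\times\Sph^1$. A fixed point of the reflection exhibits $X$ as a
retract of $X'$. Apply Theorem \ref{thm:cycle} to $[X']$, with $n+1$ and
$k+1$ in place of $n$ and $k$.

For a local system $\mathcal A$ put
$\mathcal A^*=\operatorname{Hom}(\mathcal A,\Q/\Z)$. Cohomology with
coefficients in $\mathcal A^*$ is the character group of homology with
coefficients in $\mathcal A$. Suppose that
$0\ne\alpha\in H^j(X';\mathcal A)$, where $k+1\le j\le n-k$. By Poincar\'e
duality, there is $\alpha'\in H^{n+1-j}(X';\mathcal A^*)$ with
$\langle\alpha\smile\alpha',[X']\rangle\ne0$. Both degrees exceed $\dim N$.
So the pullback of $\alpha$ vanishes on $O$, and that of $\alpha'$ vanishes
on $O'$. Their product vanishes on $O\cup O'$, which contradicts Theorem
\ref{thm:cycle}(2).

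Since $X$ is a retract of $X'$, we get $H^j(X;\mathcal A)=0$ for
$k+1\le j\le n-k$ and all $\mathcal A$. Applying this to $\mathcal A^*$ gives
the same for homology. Poincar\'e duality on $X$ extends both statements to
$j=k$. \qed

\subsection{Proof of Theorem \ref{thm:free}}

Let $Z$ be a compact $\CAT(1)$ homology $j$-manifold with $j\in\{n-1,n\}$ and
$\Haus^j(Z)\le a_n\omega_j$. Theorem \ref{thm:homology} applies to $Z$ with
$k=2$. For every coefficient module, $H^2(\pi_1(Z);\mathcal A)$ injects into
$H^2(Z;\mathcal A)=0$. So the finitely generated group $\pi_1(Z)$ has
cohomological dimension at most $1$, and it is free by Stallings' theorem
\cite{St}. Taking $\mathcal A=\Z[\pi_1(Z)]$ shows that the universal cover of
$Z$ is $(j-2)$-connected. In particular, $Z$ is a homotopy sphere if
$H_1(Z)=0$.

(1) For $x\in W$, the space of directions at $x$ is a compact $\CAT(1)$
homology $(n-1)$-manifold with the homology of a sphere
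\cite[Proposition 5.1]{N1}. For each $r\in(0,D_\kappa)$, its volume is at
most $\omega_{n-1}\Haus^n(B_r(x))/\omega_\kappa^n(r)$ by
\cite[Lemma 3.6]{N1}. Hence it is homotopy equivalent to $\Sph^{n-1}$. By
\cite[Theorem 1.1]{LN2}, this property of the spaces of directions implies
that $W$ is a topological manifold.

(2) Part (1), with $r$ close to $\pi$, shows that $X$ is a topological
manifold. The remaining assertions follow from the first paragraph and the
generalized Poincar\'e conjecture. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The upper bound is Example \ref{ex}. For the lower bound, after enlarging $C$
we may assume that $n$ is large. Let $X$ be a compact $\CAT(1)$ homology
$n$-manifold that is not a sphere. We may assume
$\Haus^n(X)\le6\,\omega_{n-1}$. By Theorem \ref{thm:free}, $\pi_1(X)$ is free
of rank $h\ge1$. Let $\hat X$ be a component of the orientation cover, and
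let $q\in\{1,2\}$ be its degree. Then
\begin{equation}\label{eq:rank}
H_{n-1}(\hat X)\cong H^1(\hat X)\cong\Z^{q(h-1)+1}.
\end{equation}
So Proposition \ref{prop:ball} applies to $\hat X$ with $r=\pi$. The
resulting ball projects injectively to $X$. Therefore
$\Haus^n(X)\ge(\sqrt3\,\pi-C\delta)\omega_{n-1}$. \qed

\subsection{Proof of Theorem \ref{thm:critical}}

By Theorem \ref{thm:free}, $X$ is a topological manifold. Assume that it is
not a sphere, and keep the notation of the preceding proof. We show that
$h=1$.

Apply Proposition \ref{prop:ball} with $r_0=\pi-10^{-2}$. Since
$\sqrt3\,\pi-\sqrt{4r_0^2-\pi^2}<0.0235$, some ball $U_{r_0}(p)$ in $X$ has
complement of volume at most $\omega_{n-1}/40$. Let $p_j$, $1\le j\le q$, be
the preimages of $p$ in $\hat X$. By slicing, there is $r\in(r_0,\pi)$ such
that the disjoint balls $E_j=B_r(p_j)$ have boundaries $S_j=\partial[E_j]$ of
mass at most $(5/2)\omega_{n-1}$. The complement $D$ of these balls has
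volume at most $\omega_{n-1}/20$.

Suppose $h\ge2$. By \eqref{eq:rank}, $H_{n-1}(\hat X)$ has rank at least
$q+1$. Apply Lemma \ref{lem:sigma}(5) repeatedly, taking for $G$ the classes
in the rational span of those already found. We obtain $1$-Lipschitz maps
$u_1,\dots,u_{q+1}\colon\hat X\to\R/\Z$ whose level cycles have linearly
independent classes. On the disjoint contractible balls $U_\pi(p_j)$, lift
$u_i$ to a real function $\tilde u_i$.

For $t\in[0,1)^{q+1}$ and $w\in\Z^{q+1}$, let $L_i$ be the level cycle of
$u_i$ at $t_i$, and put
\[
S_{j,w}=S_j\res\{\,t_i+w_i<\tilde u_i\le t_i+w_i+1\text{ for all }i\,\}.
\]
Averaging over $t$, we can arrange that
\[
\sum_i\|L_i\|(D)\le\omega_{n-1}/2,\qquad
\sum_{j,w}\M(\partial S_{j,w})\le C\omega_{n-1}.
\]
By Lemma \ref{lem:fill}(2), the cycles $\partial S_{j,w}$ have fillings
$Q_{j,w}$ of total mass at most $C\omega_{n-1}/\sqrt n$.

For fixed $j$, the cycles $Z_{j,w}=S_{j,w}-Q_{j,w}$ have total mass less than
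$3\omega_{n-1}$. By Lemma \ref{lem:fill}(1), at most two of them do not
bound. Their sum $S_j-\sum_wQ_{j,w}$ bounds, by the same lemma. So their
classes lie in a cyclic group. Hence all the $Z_{j,w}$ together generate a
subgroup of rank at most $q$.

On the other hand, $L_i\res E_j$ is the sum of the slices
\[
\langle[E_j],\tilde u_i,t_i+l\rangle
=\partial[E_j\cap\{\tilde u_i\le t_i+l\}]-\sum_{w:\,w_i<l}S_{j,w}
\]
over at most seven integers $l$. Thus there are integers $0\le c_{j,w}\le7$
such that $L_i+\sum c_{j,w}Z_{j,w}$ is homologous to the cycle
\[
L_i\res D-\sum c_{j,w}Q_{j,w}.
\]
This cycle has mass less than $\omega_{n-1}$, so it bounds. The $q+1$
independent classes of the $L_i$ therefore lie in a subgroup of rank at most
$q$. This is a contradiction.

Hence $\pi_1(X)\cong\Z$. The universal cover $\tilde X$ is $(n-2)$-connected
by Theorem \ref{thm:free}, and it has two ends. By duality,
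$H_{n-1}(\tilde X)\cong H^1_c(\tilde X)\cong\Z$ and $H_n(\tilde X)=0$. So
$\tilde X$ is homotopy equivalent to $\Sph^{n-1}$. Consequently $X$ is
homotopy equivalent to the mapping torus of a self-map of $\Sph^{n-1}$ of
degree $\pm1$, and hence to an $\Sph^{n-1}$-bundle over $\Sph^1$. \qed

\end{document}
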